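# Self-crossing dispersions and unstable black solitons in two- and three-dimensional fermionic superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the Bogoliubov–de Gennes equations have shown a swallow tail in the soliton dispersion of a two-dimensional Fermi superfluid: two branches cross below the black soliton. We prove that such crossings must occur at weak coupling, that they also occur in three dimensions, and that their number is unbounded. On a long ring, the number of time-reversed pairs of travelling waves with the momentum of the black soliton and a lower energy is at least a constant times $\ln(\varepsilon_F/\Delta_0)$. On the infinite line, the black soliton has at least a comparable number of negative modes at fixed momentum and phase step. These modes are planar and therefore distinct from snaking. They consist of counterflow between Andreev states of different widths. The proofs use the full quadratic dispersion and assume no shape for the soliton.

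## I. Introduction

The dark soliton is the simplest localized excitation of a superfluid. In a Bose–Einstein condensate its energy is a single smooth function of its momentum, with the stationary black soliton at the maximum [1]. Atomic Fermi gases allow the same excitation to be studied from tightly bound pairs to the Bardeen–Cooper–Schrieffer (BCS) regime [2]. There the soliton binds fermionic Andreev states, which can change its dispersion.

In one dimension the weak-coupling Bogoliubov–de Gennes (BdG) problem is solvable and the dispersion is smooth [3]. Three-dimensional calculations found the black soliton [4] and smooth moving branches [5], but did not reach very weak coupling. The known instabilities involve transverse modulation [6]. In two dimensions, Major and Brand [7] found numerically that a swallow tail forms below a binding energy $E_b\approx0.034\,\varepsilon_F$. The inertial mass of the black soliton vanishes there and diverges at $E_b\approx0.010\,\varepsilon_F$. They related this to opposite currents in different transverse channels. Their calculations leave open whether the structure survives in the BCS limit and whether it is special to two dimensions.

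This paper answers both questions. The driving force is known from $d$-wave surfaces, where a Doppler shift splits zero-energy Andreev states and lowers the energy [8], sometimes through a modulated phase [9]. For a soliton, the shift must be produced without changing the momentum or the phase step. We show that the number of independent ways to do so diverges at weak coupling.

Section II sets up the model, and Sec. III gives bounds on black solitons. Section IV states the results for the dispersion, and Sec. V derives them from counterflow. Section VI concludes. The appendices prove the bounds and supply the variational argument.

## II. Model and method

Consider a balanced gas with contact attraction at zero temperature in $d=2$ or $3$, and states that vary only along $x$. Set $\hbar=1$ and $\mu=k_F^2/2m$. With the bulk gap $\Delta_0$, the small parameter is

$$\epsilon=\Delta_0/2\mu .$$

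At weak coupling $\epsilon\simeq(E_b/2\varepsilon_F)^{1/2}$ for $d=2$, and $\ln(1/\epsilon)\simeq\pi/(2k_F|a|)$ for $d=3$ with scattering length $a$.

Energies are measured in $\Delta_0$ and $x$ in $v_F/\Delta_0$. The channel with transverse momentum $k_F\kappa$ has the Hamiltonian

$$H_\kappa=\begin{pmatrix}h&\Delta\\ \Delta^*&-h\end{pmatrix},\qquad h=\frac{\epsilon p^2}{2}+\frac{\kappa^2-1}{2\epsilon},\qquad E=\sqrt{h^2+1}, \tag{1}$$

where $p=-i\partial_x$. For $|\kappa|<1$ its Fermi velocity is $c=\sqrt{1-\kappa^2}$ and its Fermi momentum is $k=c/\epsilon$.

Only the transverse momentum needs a cutoff, so gauge and translation invariance along $x$ are exact. Write $\int_\kappa=\int_{|\kappa|<\Lambda}d^{d-1}\kappa$, with any $1\le\Lambda\le\epsilon^{-2}$. The bulk gap equation fixes the coupling:

$$\frac1g=\int_\kappa\int\frac{dp}{4\pi E}. \tag{2}$$

We use two geometries. One is the line. The other is the twisted ring of Ref. [7], with length $L\ge\ln(1/\epsilon)$, on which the amplitude $u$ is periodic and $v$ and $\Delta$ are antiperiodic. On the ring, $\int dp/2\pi$ means $L^{-1}$ times the average of the periodic and antiperiodic momentum sums.

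A state consists of $\Delta$ and Nambu density matrices $0\le\Gamma_\kappa\le1$. It is pure if these are projectors. With $\Gamma_{\rm vac}=\mathrm{diag}(0,1)$, its grand-canonical energy and momentum are

$$\mathcal E=\frac1g\int|\Delta|^2+\int_\kappa\mathrm{Tr}\,H_\kappa(\Gamma_\kappa-\Gamma_{\rm vac}),\qquad P=\int_\kappa\mathrm{Tr}\,p\,(\Gamma_\kappa-\Gamma_{\rm vac}). \tag{3}$$

Both are per transverse volume, and the unit of $\mathcal E$ is $\Delta_0(k_F/2\pi)^{d-1}$. The density is $n(x)=\int_\kappa\mathrm{tr}\,\sigma_z(\Gamma_\kappa-\Gamma_{\rm vac})(x,x)$. On the line only changes of $\mathcal E$ and $P$ are used.

A travelling wave of velocity $v_s$ solves

$$\Gamma_\kappa=\mathbf 1(H_\kappa-v_sp<0),\qquad \Delta(x)=-g\int_\kappa\Gamma_{\kappa,12}(x,x). \tag{4}$$

Time reversal is complex conjugation, and it reverses $P$ and $v_s$. Real states have $P=0$, which on the twisted ring is the centre of the dispersion relation.

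Let $S=\mathrm{sign}\,H_\kappa$. We define the tension of a profile through a Hilbert–Schmidt norm:

$$\tau[\Delta]=\frac14\int_\kappa\|Z_\kappa\|_{\rm HS}^2,\qquad Z_\kappa=(H_\kappa-SE)E^{-1/2}. \tag{5}$$

Expanding the square gives $\|Z\|_{\rm HS}^2=\mathrm{Tr}[(|\Delta|^2-1)E^{-1}+2(E-|H|)]$. On the ring, $\min_\Gamma\mathcal E=g^{-1}\int|\Delta|^2+\frac12\int_\kappa\mathrm{Tr}(h-|H|)$. By Eq. (2), $\tau$ is therefore exactly the excess of this minimum over the uniform value $L/g+\frac12\int_\kappa\mathrm{Tr}(h-E)$. On the line, Eq. (5) defines the excess energy. Comparison with the uniform state is a standard tool in BCS theory [10]. This form of it contains no large cancelling terms.

## III. Black solitons and their Andreev states

A *real kink* is a real $\Delta$ with $\tau[\Delta]\le K$. On the line it must be bounded and tend to $\pm1$ as $x\to\pm\infty$. On the ring it must be antiperiodic. It is taken together with $\Gamma=(1-S)/2$. A *black soliton* is a real kink that solves Eq. (4) with $v_s=0$.

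Appendix A shows that real kinks exist with $\tau\le K_0$, where $K_0$ depends only on $d$. The tension bound thus holds for the lowest black soliton.

Throughout, $C$ denotes constants that depend only on $d$ and $K$, and $\epsilon$ is sufficiently small. Put

$$R=\gamma\ln(1/\epsilon),\qquad \delta=e^{-5R},$$

where the small constant $\gamma$ is fixed in the appendices. Let $W$ be a primitive of $\Delta$. Place the origin at a global minimum of $W$ and set $W(0)=0$. Let $I_r$ be the component of $\{W\le r\}$ that contains the origin.

**Lemma 1** (App. A). *Every real kink has the following properties.*

1. *The number $\nu_\kappa$ of levels of $H_\kappa$ in $[-\frac12,\frac12]$ satisfies $\int_\kappa\nu_\kappa\le C$.*
2. *With the bulk density $n_0$, one has $\epsilon n_0\le C$ and $\epsilon\|n-n_0\|_2\le C$.*
3. *For $1\le r\le20R$, one has $|I_r|\le Cr$, $\|\Delta\|_{L^2(I_r)}\le Cr$ and $\int_{I_r}e^{-2W}\le C$.*

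For real $\Delta$, the map $e=(u,v)\mapsto e'=(-v,u)$ reverses the sign of $H$. On the line, real eigenvectors therefore come in pairs, with $e$ empty and $e'$ filled. We use the same convention for any exact zero modes.

The linearized equations have the Jackiw–Rebbi zero mode $e^{-W/c}$ [11]. The next lemma shows what remains of it in the full problem.

**Lemma 2** (App. B). *For every real kink there is a set $\mathcal G\subset[\frac12,1]$ of values of $c$, of measure at least $\frac14$, with the following property. Each of these channels has a unit vector $w_\kappa$ in the range of $\Pi_\kappa=\mathbf 1(|H_\kappa|\le\delta)$ whose current $j_\kappa=\epsilon\,\mathrm{Im}(w_\kappa^\dagger\partial_xw_\kappa)$ satisfies*

$$\int_{I_r}\big|j_\kappa-z_\kappa e^{-2W/c}\big|\,dx\le Ce^{5r-R}\qquad(1\le r\le R), \tag{6}$$

*with $1/C\le z_\kappa\le C$. On the line one can take $w_\kappa=(e-ie')/\sqrt2$, where $e$ is a real unit combination of empty levels.*

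## IV. Dispersion relations and inertial masses

The first result concerns a single soliton.

**Theorem 1.** *Let $d=2$ or $3$, and take any real kink on the line. For each integer $2\le N\le C^{-1}\ln(1/\epsilon)$ there is a smooth family of pure states, labelled by $s\in\mathbb R^N$ with $|s|\le e^{-CN}$, such that:*

- *$s=0$ is the kink, and $s\to-s$ is time reversal;*
- *$\Delta$ is unchanged outside a bounded interval;*
- *$\mathcal E(s)-\mathcal E(0)\le-|s|^2/2$.*

*Consequently a black soliton has at least $N-1$ negative modes at fixed momentum and phase step. There is also a state with the same momentum and phase step whose energy is lower by at least $1/C$.*

The tension is at most $K$, so the gain is a finite fraction of it even as $\epsilon\to0$.

The second result produces actual solutions. It has no hypothesis on a soliton, and its constants depend only on $d$.

**Theorem 2.** *Let $d=2$ or $3$. On the twisted ring, the energy of states with real $\Delta$ has a minimum $\mathcal E_{\rm black}$, attained by a black soliton. Equation (4) has at least $C^{-1}\ln(1/\epsilon)$ pairs of complex solutions with $P=0$ and $\mathcal E<\mathcal E_{\rm black}$. The members of each pair are time reverses of one another. No two of these solutions are related by a translation and a constant phase. The lowest pair has $\mathcal E\le\mathcal E_{\rm black}-1/C$.*

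The outer arms of the swallow tail in Ref. [7] cross at $P=0$ below the black soliton, which gives one pair of this kind. Theorem 2 shows that a single-valued dispersion is impossible at weak coupling in either dimension. The guaranteed number of pairs grows linearly in $\ln(\varepsilon_F/E_b)$ for $d=2$ and in $1/(k_F|a|)$ for $d=3$.

Two further consequences need additional assumptions, which we state but do not prove.

*Dynamical instability.* Assume that the black soliton on the line is a local minimum among real states, and that translation is its only real zero mode.

Eliminate $\Delta$ by minimization, which preserves negative directions. Split the particle–hole amplitudes of a perturbation into real and imaginary parts, $X_1+iX_2$. By time-reversal symmetry, the second variation is $\langle X_1,L_+X_1\rangle+\langle X_2,L_-X_2\rangle$. The linearized time-dependent BdG equations are

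$$\dot X_1=L_-X_2,\qquad \dot X_2=-L_+X_1 .$$

By assumption $L_+\ge0$, and $X_2\perp\ker L_+$ is the condition $\delta P=0$. Theorem 1 gives $N-1$ negative directions of $L_-$ in this subspace, where the range of $L_+^{1/2}$ is dense. The squared-frequency operator $L_+^{1/2}L_-L_+^{1/2}$ therefore has $N-1$ negative directions, as in the usual energy principle [12].

The soliton is then exponentially unstable to planar perturbations. Reference [7] infers from a positive inertial mass that snaking is absent. At sufficiently weak coupling the black soliton is unstable whatever the sign of its mass.

*Zeros and poles of the mass.* Let $n_v$ and $n_P$ count the negative modes at fixed velocity and at fixed canonical momentum. The standard relation for constrained Hessians [13] gives $n_P=n_v$ if the inertial mass $M_I$ is positive, and $n_P=n_v-1$ if it is negative.

Assume that the black soliton depends smoothly on the coupling, and that modes change sign one at a time and couple to the momentum. Then $n_P$ changes only at zeros of $M_I$, and $n_v$ only at poles. Theorem 1 forces both counts to diverge, so $M_I$ has infinitely many zeros and poles as $\epsilon\to0$. The values $0.034\,\varepsilon_F$ and $0.010\,\varepsilon_F$ of Ref. [7] would be the start of this sequence.

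## V. Counterflow in momentum space

We now construct the states that prove the theorems. The construction has two steps. First change $\Gamma$ by $\delta\Gamma$ at fixed $\Delta$, which creates a momentum density $J/\epsilon$ and a density $\tilde n=n+\delta n$. Then apply a local gauge transformation,

$$\Gamma\to e^{i\theta\sigma_z}\Gamma e^{-i\theta\sigma_z},\qquad \Delta\to e^{2i\theta}\Delta .$$

The second step only replaces $p$ by $p+\theta'\sigma_z$. Hence, exactly,

$$\delta\mathcal E=\int_\kappa\mathrm{Tr}\,H_\kappa\delta\Gamma_\kappa+\int\Big(\theta'J+\frac\epsilon2\tilde n\,\theta'^2\Big)dx,\qquad \epsilon\,\delta P=\int(J+\epsilon\tilde n\,\theta')\,dx. \tag{7}$$

### A. A phase staircase

Let $x_i\ge0$ be the first point at which $W=i$, for $i=0,\dots,N$. Put a small phase step of width $\ell$ at each of these points:

$$\theta_s'=\frac1\ell\sum_{i=0}^Ns_i\,\mathbf 1_{[x_i,x_i+\ell]},\qquad \sum_is_i=0. \tag{8}$$

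The vector $s$ ranges over an $N$-dimensional space, and $\theta_s$ vanishes outside a bounded interval.

The Doppler shift of the state $w_\kappa$ is $\Omega_\kappa(s)=\int\theta_s'j_\kappa\,dx$. By Lemma 1, $|W-i|\le CN\ell^{1/2}$ on the $i$th step. For small $\ell$ all steps lie in $I_{N+1}$, and Eq. (6) gives

$$\Omega_\kappa(s)=z_\kappa\sum_is_iy^i+O\big(N^{3/2}\ell^{1/2}+N^{1/2}\ell^{-1}e^{5N-R}\big)|s|,\qquad y=e^{-2/c}. \tag{9}$$

The unknown profile has dropped out of the leading term, apart from the positive factor $z_\kappa$.

The polynomial $Q_s(y)=\sum_is_iy^i$ cannot be small in all channels:

$$\int_{\mathcal G}Q_s^2\,dc\ge e^{-CN}|s|^2. \tag{10}$$

This is a Remez-type inequality, with the following short proof. By Chebyshev's inequality, $Q_s^2\le C\int_{\mathcal G}Q_s^2\,dc$ on a set of $y\in(0,1)$ of measure at least $1/C$. Choose $N+1$ points in this set with $|y_i-y_j|\ge|i-j|/(CN)$. On the complex unit circle, Lagrange interpolation gives

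$$|Q_s|\le\max_i|Q_s(y_i)|\sum_i\frac{(CN)^N}{i!\,(N-i)!}\le e^{CN}\max_i|Q_s(y_i)|.$$

Parseval's identity then yields Eq. (10).

Choose $\ell=e^{-C_1N}$ with $C_1$ large, and then restrict to $N\le R/C_2$ with $C_2$ large. Both errors in Eq. (9) are then small compared with the root-mean-square size of the leading term.

Let $\int_{\mathcal G}$ now mean $\int_\kappa$ restricted to these channels. This measure is finite and dominates $dc$ for $d=2,3$. Using also Lemma 1(2), we obtain a number $D=e^{C_3N}$ such that

$$\int_{\mathcal G}\Omega_\kappa^2\ge\frac{|s|^2}{D},\qquad|\Omega_\kappa|\le D|s|,\qquad\int\epsilon\tilde n\,\theta_s'^2\le D|s|^2. \tag{11}$$

The last bound holds whenever $\|\delta n\|_1\le C$.

For $|s|\le1/(4D^3)$, define in the channels of $\mathcal G$

$$t_\kappa=-2D^2\Omega_\kappa(s),\qquad X_\kappa=|w_\kappa\rangle\langle w_\kappa|-|w_\kappa^*\rangle\langle w_\kappa^*|.$$

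Then $|t_\kappa|\le\frac12$. The operator $X_\kappa$ is imaginary and has norm at most one. It carries the current $2j_\kappa$ and no density, and $\mathrm{Tr}\,H_\kappa X_\kappa=0$.

### B. The line

Replace the filled vector $e'$ by $e'\cos t_\kappa+ie\sin t_\kappa$. The state stays pure, and

$$\delta\Gamma_\kappa=\sin^2t_\kappa\,\big(|e\rangle\langle e|-|e'\rangle\langle e'|\big)+\tfrac12\sin(2t_\kappa)\,X_\kappa .$$

The first term costs at most $2\delta\,t_\kappa^2$ and gives $\|\delta n\|_1\le C$. The second gives $J=\int_{\mathcal G}\sin(2t_\kappa)j_\kappa$.

Increase $C_2$ so that $8D^2\delta\le1$. Since $\sin x\ge x/2$ on $[0,1]$, Eqs. (7) and (11) give

$$\delta\mathcal E\le(8D^4\delta-2D^2)\int_{\mathcal G}\Omega_\kappa^2+\frac D2|s|^2\le-\frac D2|s|^2. \tag{12}$$

This is the family of Theorem 1.

The momentum change is smooth and odd in $s$. Its linear part vanishes on a subspace of dimension at least $N-1$, and there Eq. (12) makes the second variation negative definite. For $N=2$, the number $D$ is a constant. The odd function $\delta P$ has a zero on the circle $|s|=1/(4D^3)$, where Eq. (12) gives a gain of at least $1/C$. This proves Theorem 1. ∎

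### C. The ring

The boundary conditions now spoil the pairing of levels. We therefore first make all low levels half filled, and take

$$\delta\Gamma_\kappa=\Pi_\kappa(\tfrac12-\Gamma_\kappa)+t_\kappa X_\kappa .$$

On the range of $\Pi_\kappa$ the new density matrix is $\frac12+t_\kappa X_\kappa$, which lies between 0 and 1. The first term is real and carries no current. By Lemma 1(1), it costs at most $C\delta$ and gives $\|\delta n\|_1\le C$. Equations (7) and (11) yield

$$\delta\mathcal E\le C\delta-\tfrac12|s|^2 .$$

Here $\tilde n$ does not depend on $s$, so $P$ is exactly linear in $s$. Take $|s|=1/(4D^3)$, and increase $C_2$ so that $C\delta\le|s|^2/4$. We obtain a sphere $S^{N-2}$ of states with

$$P=0,\qquad\delta\mathcal E\le-\frac1{64D^6}, \tag{13}$$

on which antipodal points are time reverses. Appendix C turns this sphere into $N-1$ pairs of solutions and completes the proof of Theorem 2.

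Up to the errors in Eq. (9), the current in channel $c$ has the sign of $-Q_s(e^{-2/c})$. One sign change corresponds to the counterflow pattern reported in Ref. [7]. Higher polynomials describe several layers of counterflow in transverse momentum. In one dimension only $c=1$ is available and Eq. (10) fails, in agreement with the smooth dispersion of Ref. [3].

## VI. Conclusions

In BdG theory the black soliton has an unbounded number of negative modes as the coupling decreases, in both two and three dimensions. An unbounded number of travelling waves share its momentum and lie below it. The argument needs only a sign change of the order parameter and a continuum of Fermi velocities along $x$. The contrast between two and three dimensions in earlier numerical work therefore cannot persist in the BCS limit.

The results have limits. The constants are not evaluated, so the numerical thresholds of Ref. [7] are not reproduced and no three-dimensional threshold is predicted. Theorem 2 counts travelling waves. It does not show that each is a single soliton rather than a soliton train or a uniform state carrying quasiparticles, nor that its velocity is nonzero. The statements about exponential growth and the inertial mass depend on the assumptions in Sec. IV.

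A direct numerical test is to follow the two-dimensional black soliton below $E_b=0.010\,\varepsilon_F$. Under those assumptions its negative inertial mass must change sign again.

## Appendix A: Bounds on real kinks

*A trial kink.* Let $V=H^2-E^2$, and let $\chi_p$ be a plane wave in one Nambu component. Since $V\chi_p=(|H|+E_p)(|H|-E_p)\chi_p$, we have

$$\|Z\chi_p\|^2\le\|V\chi_p\|^2/E_p^3 .$$

Take a fixed smooth profile equal to $\pm1$ for $\pm x>1$. The entries of $V$ are $\Delta^2-1$ and $\pm[h,\Delta]$, where $[h,\Delta]=-\epsilon\Delta''/2-i\epsilon\Delta'p$. With $\mathbf q=(\epsilon p,\kappa)$,

$$\tau\le C\int_\kappa\int dp\,\frac{1+\epsilon^2p^2}{E^3}\le\frac C\epsilon\int\frac{(1+\mathbf q^2)\,d^d\mathbf q}{[1+(\mathbf q^2-1)^2/4\epsilon^2]^{3/2}}\le K_0,$$

because $d<4$. The same substitution gives $\epsilon n_0\le C$ and $1/g\le C[\Lambda+\ln(1/\epsilon)]$. On the ring, $E$ changes by a bounded factor between neighbouring momenta, so the sums obey the same bounds.

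*Low levels.* Let $\chi$ be a unit vector in the spectral subspace $|H|\le\frac12$. Since $E\ge1$,

$$\|Z^\dagger\chi\|=\|E^{-1/2}(|H|-E)S\chi\|\ge1-\tfrac12 .$$

Summing over an orthonormal basis gives $\int_\kappa\nu_\kappa\le16\tau$, which is item 1.

*Density.* We have $S-HE^{-1}=-ZE^{-1/2}$, and the diagonal blocks of $HE^{-1}$ are those of the uniform state. For a real test function $\phi$, the Cauchy–Schwarz inequality and Eq. (2) give

$$\Big|\int\phi\,(n-n_0)\Big|=\frac12\Big|\int_\kappa\mathrm{Tr}\,\sigma_z\phi\,ZE^{-1/2}\Big|\le2\sqrt{\tau/g}\,\|\phi\|_2 .$$

Since $\epsilon^2/g\le C$, item 2 follows.

*Variation of the profile.* Let $p$ and $p'$ label plane waves in the first and second Nambu components. Because $H$ and $S$ are Hermitian,

$$Z_{pp'}E_{p'}^{1/2}=H_{pp'}-S_{pp'}E_{p'},\qquad Z_{p'p}^*E_p^{1/2}=H_{pp'}-S_{pp'}E_p .$$

Eliminating $S_{pp'}$ and applying the Cauchy–Schwarz inequality gives

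$$\frac{(E_p-E_{p'})^2}{E_pE_{p'}(E_p+E_{p'})}\,|H_{pp'}|^2\le|Z_{pp'}|^2+|Z_{p'p}|^2 .$$

Here $H_{pp'}$ is the Fourier component of $\Delta$ at $q=p-p'$.

Keep only the channels $\frac12\le c\le1$ and the momenta $p'$ with $1\le h(p')\le2$ and the same sign as $q$. These momenta fill an interval of length at least $\frac12$. On it, $h(p)-h(p')\ge|q|/2$, so the prefactor is at least $\min(q^2,1)/C$. Summing gives $\int\min(q^2,1)|\hat\Delta(q)|^2dq\le C$. Splitting at $|q|=1$, we obtain

$$\Delta=A+B,\qquad\|A'\|_2+\|B\|_2\le C. \tag{A1}$$

*Size of the core.* Divide space into cells with lengths between $\ell_0$ and $2\ell_0$, where $\ell_0$ is a large constant.

Suppose the mean of $\Delta^2$ on a cell is at most $1/100$. Take a normalized bump $\phi\propto\sin^2(\pi x/\ell_{\rm cell})$ on that cell. In each channel with $\frac12\le c\le1$,

$$\|H(\phi e^{ikx},0)\|\le\|\phi'\|+\tfrac\epsilon2\|\phi''\|+\sqrt{8/300}<\tfrac12 .$$

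These vectors, and their images under $H$, have disjoint supports for different cells. By the min–max principle, $\nu_\kappa$ is at least the number of such cells. Item 1 bounds that number by $C$.

By Eq. (A1), at most $C$ further cells have $\int(A'^2+B^2)>\eta_0$, for any fixed $\eta_0>0$. If $\eta_0$ is small, $|A|\ge1/20$ on all remaining cells. These cells form at most $C$ intervals, on each of which $A$ has one sign. Within each interval,

$$|W(x)-W(x')|\ge\frac{|x-x'|}{20}-C|x-x'|^{1/2}.$$

Hence $\{W\le r\}$ has measure at most $Cr$ for $r\ge1$. On the ring this holds within one period $2L$ of $W$, and we take $\gamma$ small enough that $|I_{20R}|<L$. This gives the first and third bounds of item 3.

Since $W$ is minimal at the origin, $\int_{-1}^0\Delta\le0\le\int_0^1\Delta$. Equation (A1) then gives $|A(0)|\le C$ and $|A(x)|\le C(1+|x|^{1/2})$. Thus $\|\Delta\|_{L^2(I_r)}\le Cr$, and Lemma 1 is proved. ∎

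It follows that $|W(x)-W(x')|\le Cr|x-x'|^{1/2}$ on $I_r$. In particular, $W\ge r/2$ on a layer of width at least $1/C$ at each end of $I_r$.

## Appendix B: Andreev states of the full equations

*Exact amplitude equations.* Put $T=h-i\Delta$. Two identities connect $T$ with $H$:

- The vector $w=f\,(1,-i)/\sqrt2$ satisfies $\|Hw\|=\|Tf\|$.
- For real $e=(u,v)$ and $f=u+iv$, the equation $He=\omega e$ reads $Tf=\omega f^*$. In this case $w=(e-ie')/\sqrt2$.

Define amplitudes $a$ and $b$ by

$$f=ae^{ikx}+be^{-ikx},\qquad f'=ik(ae^{ikx}-be^{-ikx}).$$

Then $\epsilon\,\mathrm{Im}(f^*f')=c(|a|^2-|b|^2)$. The equation $Tf=F$ is equivalent to

$$ca'=-\Delta(a+be^{-2ikx})+iFe^{-ikx},\qquad cb'=\Delta(b+ae^{2ikx})-iFe^{ikx}.$$

Since $\epsilon^2\|f'\|^2=c^2\|f\|^2+2\epsilon\,\mathrm{Re}\langle f,Tf\rangle$, we also have

$$\|a\|+\|b\|\le C(\|f\|+\|Tf\|). \tag{B1}$$

For $F=0$, the vector $Y=(ae^{W/c},be^{-W/c})$ obeys $Y'=MY$, with

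$$M=\frac\Delta c\begin{pmatrix}0&-e^{2W/c-2ikx}\\ e^{-2W/c+2ikx}&0\end{pmatrix}.$$

*Backscattering is weak in most channels.* Work on $I_{20R}$, where $\|M\|_2\le e^{CR}$ by Lemma 1. Put $G(x)=\int_0^xM$.

Temporarily treat the $c$ in $k=c/\epsilon$ as an independent variable $c'$. At fixed $x$ and $c$, Plancherel's theorem bounds $\int dc'\,(|G|^2+|\partial_cG|^2)$ by $\epsilon e^{CR}$. The one-dimensional Sobolev inequality,

$$\sup_c|G|^2\le C\int_{1/2}^1dc\,(|G|^2+|\partial_cG|^2),$$

allows us to set $c'=c$ again. Therefore $\int_{1/2}^1dc\,|G(x)|^2\le\epsilon e^{CR}$.

Since $\sup_x|G|^2\le2\|G\|_2\|M\|_2$, we get $\int dc\,\sup_x|G|^2\le\epsilon^{1/2}e^{CR}$. By Chebyshev's inequality, $\sup_x|G|\le\epsilon^{1/4}e^{CR}$ on a set $\mathcal G$ of measure at least $\frac14$.

Now $[(1-G)Y]'=-GMY$. For $c\in\mathcal G$, Gronwall's inequality shows that the propagator of $Y$ differs from the identity by at most $\epsilon^{1/4}e^{CR}$. We fix $\gamma$ so small that this is at most $e^{-60R}$. Restoring the source gives, on $I_r$ with $1\le r\le20R$,

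$$|Y(x)-Y(0)|\le C\big(e^{-60R}|Y(0)|+e^{2r}r^{1/2}\|Tf\|\big). \tag{B2}$$

Averaging over $I_1$ and using Eq. (B1) yields

$$|Y(0)|\le C(\|f\|+\|Tf\|). \tag{B3}$$

*An approximate zero mode.* Solve $Tf=0$ with $Y(0)=(1,0)$. On $I_{20R}$,

$$a=e^{-W/c}[1+O(e^{-60R})],\qquad b=O(e^{-20R}).$$

Cut this solution off smoothly in the end layers of $I_{20R}$, where $W\ge10R$. The result $f_0$ satisfies

$$1/C\le\|f_0\|\le C,\qquad\|Tf_0\|\le Ce^{-10R}. \tag{B4}$$

*The ring.* Let $w_0=f_0(1,-i)/\sqrt2$. Its support is shorter than $L$, so it is an admissible vector. By Eq. (B4), the remainder $\rho=(1-\Pi_\kappa)w_0$ satisfies $\|\rho\|+\|H\rho\|\le Ce^{-5R}$.

The identity $\mathrm{Re}\langle\sigma_z\rho,H\rho\rangle=\langle\rho,h\rho\rangle$ gives $\epsilon\|\rho'\|\le Ce^{-5R}$ as well. The currents of $w_0$ and $\Pi_\kappa w_0$ therefore differ by at most $Ce^{-5R}$ in $L^1$. Normalizing $\Pi_\kappa w_0$ proves Eq. (6).

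*The line.* Let $f_j=u_j+iv_j$ come from the real empty eigenvectors with $0\le\omega_j\le\delta$. These functions are orthonormal, and over $\mathbb C$ they span the spectral subspace $T^\dagger T\le\delta^2$.

Project $f_0$ onto this subspace. The remainder and its image under $T$ have norms at most $Ce^{-5R}$. By Eq. (B3), the projection has $|a(0)|\ge\frac12$.

Split its expansion coefficients into real and imaginary parts. One of the two resulting real combinations of the $f_j$ has $|a(0)|\ge\frac14$. After normalization it gives a function $f=u+iv$, with $e=(u,v)$ of the required kind, such that

$$\|f\|=1,\qquad\|Tf\|\le\delta,\qquad1/C\le|a(0)|\le C .$$

Equation (B2) with $r=R$ gives $Y(x)=Y(0)+O(e^{-2R})$ on $I_R$. In an end layer of $I_R$ we have $|b|\ge e^{R/2}|Y_2|$, while $\|b\|\le C$ by Eq. (B1). Hence $|Y_2(0)|\le Ce^{-R/2}$. On $I_r$ with $r\le R$, it follows that

$$j_\kappa=c\,|a(0)|^2e^{-2W/c}+O(e^{4r-R}).$$

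Integrating over $I_r$ proves Eq. (6). ∎

## Appendix C: Travelling waves on the ring

For antiperiodic $\Delta\in L^2$, define

$$\mathcal F[\Delta]=\min\{\mathcal E(\Delta,\Gamma):P(\Gamma)=0\}.$$

In the compactness estimates below, constants may depend on $\epsilon$, $\Lambda$ and $L$.

*Compactness.* Let $\mathcal K=1+\int_\kappa\mathrm{Tr}\,p^2(\Gamma_{11}+1-\Gamma_{22})$. The Pauli principle bounds the particle number by $C\mathcal K^{1/3}$. From $\Gamma^2\le\Gamma$ we have

$$\Gamma_{12}\Gamma_{21}\le\Gamma_{11},\qquad\Gamma_{21}\Gamma_{12}\le1-\Gamma_{22}.$$

The kernel $\int_\kappa\Gamma_{12}(x,x')$ thus has $L^2$ norm at most $C\mathcal K^{1/6}$ and $H^1$ norm at most $C\mathcal K^{1/2}$. By the trace theorem, its diagonal $\alpha(x)$ satisfies

$$\|\alpha\|_2\le C\mathcal K^{1/3},\qquad\|\alpha\|_{H^{1/2}}\le C\mathcal K^{1/2}.$$

The pairing term in $\mathcal E$ is $2\,\mathrm{Re}\int\Delta^*\alpha$. Therefore

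$$\mathcal E\ge\frac{\|\Delta\|_2^2}{g}-C\big(1+\|\Delta\|_2^{3/2}\big)+\frac{\mathcal K}C .$$

On sets of bounded $\mathcal K$, the functions $\alpha$ are precompact in $L^2$ and $P$ is weakly continuous. It follows that the minimum defining $\mathcal F$ is attained, and that $\mathcal F$ is coercive and weakly lower semicontinuous.

*Differentiability.* The minimum of $\mathcal E$ over $\Gamma$ at given $P$ is a finite convex function of $P$. Let $v_s$ be the slope of a supporting line at $P=0$. Every constrained minimizer then minimizes $\mathcal E-v_sP$.

The operator $H_\kappa-v_sp$ has compact resolvent and is analytic in $\kappa^2$. It is invertible for large $\kappa^2$, because

$$\mathrm{Re}\langle\sigma_z\chi,(H_\kappa-v_sp)\chi\rangle=\langle\chi,(h-v_s\sigma_zp)\chi\rangle>0 .$$

By the analytic Fredholm theorem, it has zero modes only for a discrete set of $\kappa^2$. The minimizer is thus unique almost everywhere and equals $\mathbf 1(H_\kappa-v_sp<0)$.

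Uniqueness and the bounds above make $\Delta\mapsto\alpha[\Delta]$ continuous and compact. The functional $\mathcal F-\|\Delta\|_2^2/g$ is concave, with continuous supergradient $2\alpha[\Delta]$. Hence $\mathcal F$ is $C^1$, with gradient $2(\Delta/g+\alpha[\Delta])$. It satisfies the Palais–Smale condition, and its critical points solve Eq. (4) with $P=0$.

*The black soliton.* For real $\Delta$ the unconstrained minimizer $\Gamma$ is real, so it has $P=0$. The minimum $\mathcal E_{\rm black}$ of $\mathcal F$ over real $\Delta$ is attained. By conjugation symmetry the minimizer is a critical point, and it has $v_s=0$. Appendix A gives $\tau\le K_0$ for it, so Sec. V C applies with $K=K_0$.

*Counting.* We use the Lusternik–Schnirelmann theorem in the following form [14]. Let a $C^1$ functional on a Hilbert space be bounded below and satisfy the Palais–Smale condition. Let it be invariant under a linear isometric involution with no fixed point in $\{\mathcal F<\beta\}$. Suppose this set contains an equivariant continuous image of $S^{m-1}$. Then one of the following holds:

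- there are $m$ distinct critical values below $\beta$;
- the critical set at some value below $\beta$ has genus at least two, meaning that it admits no continuous equivariant map to $\{\pm1\}$.

The theorem is usually stated for the involution $\Delta\to-\Delta$. Its proof uses only equivariant deformation and the absence of fixed points.

Take complex conjugation as the involution and $\beta=\mathcal E_{\rm black}$. By the definition of $\beta$, the sublevel set contains no function that is real up to a constant phase. By Eq. (13), the profiles $e^{2i\theta_s}\Delta$ provide the required sphere, with $m=N-1$.

It remains to check that conjugation never coincides with a translation and a constant phase on this set. Suppose $\Delta^*(x)=e^{i\varphi}\Delta(x+x_*)$. Applying this relation twice shows that $2x_*$ is a period of $\Delta$. The periods of a nonzero antiperiodic function form the group $(2L/l)\mathbb Z$ with $l$ odd, so $lx_*\in L\mathbb Z$. Applying the relation $l$ times makes $\Delta^*$ a constant multiple of $\Delta$, which has been excluded.

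Orbits under translations and constant phases are therefore exchanged in disjoint pairs. Any finite union of such pairs has genus one. Hence there are either $N-1$ pairs at distinct energies or infinitely many pairs. Taking $N=\lfloor R/C_2\rfloor$ gives the count in Theorem 2. Taking $N=2$ in Eq. (13) shows that the global minimum lies at least $1/C$ below $\mathcal E_{\rm black}$. ∎
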